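# A Short Proof of Apter's Theorem on Patterns of Compact Cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apter showed that, given a function $f:\Omega\to 2$ on a suitable inaccessible cardinal $\Omega$, one can force that in $V_\Omega$ the $\alpha$th strongly compact cardinal is supercompact exactly when $f(\alpha)=1$. We prove this with one Easton iteration and one lifting argument, which serves for both values of $f$. The proof needs no preparatory forcing, instance of GCH, term forcing or gap forcing theorem. With a small change, the iteration also gives Apter's generalization to a supercompact limit of supercompact cardinals.

## §0 Introduction and Preliminaries

Menas [Me] proved that a measurable limit of strongly compact cardinals is strongly compact, and that the first such limit is not supercompact. Magidor [Ma] showed that the first strongly compact cardinal may be either the first measurable or the first supercompact cardinal. Apter [A97] then showed that the supercompact cardinals can occupy essentially any prescribed positions among the strongly compact ones. Following him, we abbreviate "strongly compact" to "compact". We give new proofs of his two theorems.

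**Theorem 1.** *Let $\Omega$ be an inaccessible limit of supercompact cardinals which is not Mahlo, and let $f:\Omega\to2$. There is a partial ordering $P$ such that $(V^P)_\Omega$ is a model of ZFC with a proper class of compact cardinals, in which the $\alpha$th compact cardinal is supercompact if and only if $f(\alpha)=1$.*

In [A97], $\Omega$ is the least inaccessible limit of measurable limits of supercompact cardinals. That cardinal satisfies our hypothesis, since the limits of such measurable limits form a club in $\Omega$ with no inaccessible member. For the same reason, so does the least inaccessible limit of supercompact cardinals.

**Theorem 2.** *Let $\Omega$ be a supercompact limit of supercompact cardinals, and let $f:\Omega\to2$. There is a partial ordering $P$ with the following properties.*

*(a) If $\alpha<\Omega$ is not, in $V$, a measurable limit of measurable limits of supercompact cardinals, then in $V^P$ the $\alpha$th compact cardinal is supercompact if and only if $f(\alpha)=1$.*

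*(b) If $\eta<\Omega$ is, in $V$, a regular limit of measurable limits of supercompact cardinals, then $\eta$ is measurable in $V$ if and only if it is measurable in $V^P$.*

*(c) Every supercompact limit of supercompact cardinals $\kappa\le\Omega$ remains supercompact in $V^P$.*

The proof of Theorem 1 has a further consequence.

**Corollary.** *In the model constructed for Theorem 1, each compact cardinal $\kappa$ remains compact after any $\kappa$-directed closed set forcing. It is supercompact afterwards if and only if it was before.*

Apter's proof forces with a product over the model of [A98] and uses special ultrafilters due to Menas. The closest later work is that of Apter and Hamkins [AH03], who reproved and extended both theorems and already reduced the hypothesis of the first to a proper class of supercompact cardinals. They take products of forcings which each turn one supercompact cardinal into a non-supercompact compact cardinal. Their analysis draws on the lottery preparation [H00], the gap forcing theorem [H01], and a method of Magidor (see [AC]). That method composes two embeddings and builds generic filters for the composite by counting dense sets and by term forcing.

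Our iteration is a variant of the Laver preparation interleaved with non-reflecting stationary sets, as used in [A98] to prove the theorem of Kimchi and Magidor [KiM]. Destroying measurable cardinals by such sets is Magidor's idea. Testing a cardinal in the current extension, rather than in $V$, follows the "trial by fire" of [AH99]. Complete ultrafilters containing all dense open subsets of a forcing are studied in [G] and [BGH], and our Lemma 1 averages over such an ultrafilter much as Menas averages over a measure.

The new point is the choice of test. We add a non-reflecting stationary set to the current stage $\delta$ only if every $\delta$-complete filter on $\delta$ extends to a $\delta$-complete ultrafilter. Whenever this step obstructs the lifting of an embedding, the ultrafilter needed to get around it therefore exists.

Sections 1 and 2 prove Theorems 1 and 2, and Section 3 proves the Corollary. We first fix terminology.

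A *limit point* of a set $X$ of ordinals is a nonzero $\eta$ with $\eta=\sup(X\cap\eta)$. A partial ordering is *$\kappa$-directed closed* if each directed set of fewer than $\kappa$ conditions has a common extension. It is *$\nu$-strategically closed* if, in the game of building a sequence of successively stronger conditions of length $\nu+1$, the player moving at even and limit stages has a strategy for always continuing. In that case it adds no $\nu$-sequences of ground model sets, and any $\nu$ dense open sets have dense intersection. It is *${<}\kappa$-strategically closed* if it is $\nu$-strategically closed for every $\nu<\kappa$.

We use four standard facts.

**Fact 1** ([L]). Every supercompact $\kappa$ has a *Laver function* $\ell:\kappa\to V_\kappa$. This means that for every set $x$ and cardinal $\mu\ge\kappa$ there is an elementary $j:V\to M$ with critical point $\kappa$ such that $j(\kappa)>\mu$, $M^\mu\subseteq M$ and $j(\ell)(\kappa)=x$.

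**Fact 2** (see [Bu], [Cu]). Let $\gamma<\rho$ be regular, with $\rho$ inaccessible. Let $N(\gamma,\rho)$ be the usual forcing which adds, by initial segments, a non-reflecting stationary subset of $\rho$ consisting of ordinals of cofinality $\gamma$. It has size $\rho$, is $\gamma$-directed closed, and is ${<}\rho$-strategically closed.

**Fact 3** (see [SRK]). If a regular cardinal $\rho$ has a non-reflecting stationary subset consisting of ordinals of cofinality $\gamma$, then $\rho$ is not measurable and no cardinal in $(\gamma,\rho]$ is compact.

**Fact 4** (see [Cu, §7]). The following hold for Easton support iterations.

(a) Suppose $\kappa$ is Mahlo and $|P_\xi|<\kappa$ for all $\xi<\kappa$. Then $P_\kappa\times P_\kappa$ is $\kappa$-c.c. If the iterands from stage $\kappa$ on are forced to be $\kappa$-directed closed, so is the tail of the iteration from $\kappa$.

(b) If $|P_\nu|\le\nu$ and the iterands from stage $\nu$ on are forced to be $\nu$-strategically closed, so is the tail from $\nu$.

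Finally, a regular uncountable $\delta$ has the *extension property* if every $\delta$-complete filter on $\delta$ extends to a $\delta$-complete ultrafilter. (In [G] such a $\delta$ is called $\delta$-compact.) Compact cardinals have this property, and it implies measurability. Whether it holds depends only on $\wp(\wp(\delta))$.

## §1 The Proof of Theorem 1

We define the forcing from the following data, which are general enough for both theorems:

- an inaccessible $\Omega$, and a set $A\subseteq\Omega+1$ of supercompact cardinals with $\sup(A\cap\Omega)=\Omega$;
- a set $A_0\subseteq A$ containing no limit point of $A$;
- a function $\ell:\Omega\to V_\Omega$ such that $\ell\restriction\kappa$ is a Laver function for each $\kappa\in A$.

The members of $A$ are to stay compact, and exactly those in $A_0$ are to lose their supercompactness.

Let $B$ be the union of the open intervals $(\sup(A\cap\kappa),\kappa)$ for $\kappa\in A_0$. It contains no member or limit point of $A$. For $\delta<\Omega$, put
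$$\zeta(\delta)=\sup(\{\omega\}\cup\{\kappa\in A:\kappa\le\delta\}),$$
and let $\theta(\delta)$ be the least inaccessible $\theta>\delta$ with $\ell(\delta)\in V_\theta$. Call $\delta<\Omega$ *active* if it is inaccessible and closed under $\theta$. Each $\kappa\in A$ is closed under $\theta$ and is Mahlo, so it is a limit of active cardinals.

Let $P$ be the Easton support iteration of length $\Omega$ which is trivial at inactive stages and uses the following forcing $\dot Q_\delta*\dot S_\delta$ at an active stage $\delta$.

*First step.* If $\ell(\delta)=\langle\dot Q,\mu\rangle$, where $\dot Q$ is a $P_\delta$-name for a $\delta$-directed closed partial ordering, then $\dot Q_\delta=\dot Q$. Otherwise $\dot Q_\delta$ is trivial.

*Second step.* Work in $V^{P_\delta*\dot Q_\delta}$. Call $\delta$ *marked* if $\delta\in B$ and $\delta$ has the extension property in this model. Let
$$S_\delta=\begin{cases}N(\zeta(\delta)^+,\delta)&\text{if $\delta$ is marked,}\\ N(\zeta(\delta)^+,\theta(\delta))&\text{otherwise.}\end{cases}$$

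With the usual choice of names, induction shows that for active $\delta$ we have $P_\delta\subseteq V_\delta$, $|P_\delta*\dot Q_\delta|<\theta(\delta)$ and $P_{\delta+1}\subseteq V_{\theta(\delta)}$. In particular, $\theta(\delta)$ is still inaccessible at the second step. A marked $\delta$ is inaccessible there and exceeds $\zeta(\delta)$. So $S_\delta$ is defined in both cases.

The next active cardinal after $\delta$ lies above $\theta(\delta)$. Also, $\zeta(\delta)\ge\kappa$ whenever $\kappa\in A$ and $\delta\ge\kappa$. Facts 2 and 4 therefore give:

**(1)** If $\delta$ is active, each segment of the iteration beginning at stage $\delta+1$ is $\theta(\delta)$-strategically closed. If $\delta$ is also unmarked, each segment beginning with $S_\delta$ is ${<}\theta(\delta)$-strategically closed.

**(2)** If $\kappa\in A$, the tail from $\kappa$ is $\kappa$-directed closed.

The idea is as follows. Laver's argument produces a measure for $\kappa\in A$ in a further extension by the forcing $S_\kappa$ of the image iteration. If $\kappa$ is unmarked there, that forcing is too closed to have added the measure. If $\kappa$ is marked, the next lemma applies.

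For a model $W$ of ZFC, a *$W$-measure on $P_\kappa(\lambda)$* is a fine ultrafilter on the Boolean algebra $\wp(P_\kappa(\lambda))^W$ which is closed under intersections of sequences in $W$ of length less than $\kappa$. It need not belong to $W$.

**Lemma 1.** *Suppose that in $W$, $\kappa$ has the extension property, $\lambda\ge\kappa$, and $S$ is a ${<}\kappa$-strategically closed partial ordering of size at most $\kappa$. If some generic extension of $W$ by $S$ contains a $W$-measure on $P_\kappa(\lambda)$, then $\kappa$ is $\lambda$-strongly compact in $W$.*

**Proof of Lemma 1.** Work in $W$. Restricting $S$ to the extensions of one condition, we may assume that $\dot U$ is forced to be such a measure. The dense open subsets of $S$ generate a $\kappa$-complete filter. Since $|S|\le\kappa$, this filter extends to a $\kappa$-complete ultrafilter $F$ on the set $S$. For $Y\subseteq P_\kappa(\lambda)$, let
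$$[Y]=\{s\in S:s\Vdash\check Y\in\dot U\}.$$
The sets $[Y]$ and $[P_\kappa(\lambda)\setminus Y]$ are disjoint and their union is dense open, so exactly one of them is in $F$. For fewer than $\kappa$ sets $Y_i$, we have $[\bigcap_iY_i]=\bigcap_i[Y_i]$. For $\alpha<\lambda$, we have $[\{x:\alpha\in x\}]=S$. Hence $\{Y:[Y]\in F\}$ is a fine $\kappa$-complete ultrafilter on $P_\kappa(\lambda)$. □ Lemma 1

Fix a $V$-generic $G\subseteq P$.

**Lemma 2.** *In $V[G]$, every $\kappa\in A$ is compact, and every $\kappa\in A\setminus A_0$ is supercompact.*

**Proof of Lemma 2.** Write $P=P_\kappa*\dot Q$ and $G=G_\kappa*g$. By (2), $\dot Q$ is forced to be $\kappa$-directed closed. Given a cardinal $\lambda\ge\kappa$, choose $\mu=|V_\mu|$ so large that $V_\mu$ contains $P$, $\dot Q$, and names for all elements of $V[G]_{\lambda+2}$. Take $j:V\to M$ as in Fact 1 with $j(\ell)(\kappa)=\langle\dot Q,\mu\rangle$. Then $V_\mu$ and $j\restriction V_\mu$ belong to $M$. Hence $M[G]_{\lambda+2}=V[G]_{\lambda+2}$, and this set has size at most $\mu$ in $M[G]$.

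In $M$, the stage $\kappa$ is active, its first step is $\dot Q$, and $j(\theta)(\kappa)>\mu$. Thus
$$j(P_\kappa)=P_\kappa*\dot Q*\dot S*\dot T,$$
where $\dot S$ is the second step at $\kappa$. By (1), $\dot T$ is forced to be $\mu$-strategically closed.

Let $s*t$ be $V[G]$-generic for $S*\dot T$. Conditions in $P_\kappa$ have bounded support, so $j$ lifts to $j:V[G_\kappa]\to M[G*s*t]$. The directed set $j''g$ is computed in the latter model from $j\restriction V_\mu$, and has size at most $\mu<j(\kappa)$ there. It therefore has a common extension in the $j(\kappa)$-directed closed ordering $j(Q)$. Let $h\subseteq j(Q)$ be $V[G*s*t]$-generic and contain this condition. Lift again to
$$j:V[G]\to M[G*s*t*h].$$
Then
$$U=\{Y\in\wp(P_\kappa(\lambda))^{V[G]}:j''\lambda\in j(Y)\}$$
is a $V[G]$-measure, normal with respect to functions in $V[G]$. It is computed from $j\restriction V_\mu$ and the generic filters, so it lies in $M[G*s*t*h]$. Neither $T$ nor $j(Q)$ adds a $\mu$-sequence. Hence $U\in M[G*s]\subseteq V[G][s]$.

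*Case 1: $\kappa$ is unmarked in $M[G]$.* Then $S$ is also $\mu$-strategically closed in $M[G]$, so $U\in M[G]\subseteq V[G]$. Thus $\kappa$ is $\lambda$-supercompact in $V[G]$.

*Case 2: $\kappa$ is marked in $M[G]$.* Then in $M[G]$, $\kappa$ has the extension property and $S=N(\gamma,\kappa)$ for some regular $\gamma<\kappa$. Both statements hold in $V[G]$, which has the same $\wp(\wp(\kappa))$. By Lemma 1, $\kappa$ is $\lambda$-strongly compact in $V[G]$.

So $\kappa$ is compact in $V[G]$. Now suppose $\kappa\notin A_0$. If $\kappa$ is not a limit point of $A$, then $B\cap\kappa$ is bounded in $\kappa$. If it is a limit point of $A$, then it is a limit point of $j(A)$. Either way $\kappa\notin j(B)$, so Case 1 holds for every $\lambda$. □ Lemma 2

**Lemma 3.** *In $V[G]$, no $\kappa\in A_0$ is $2^\kappa$-supercompact.*

**Proof of Lemma 3.** First, no active $\delta\in B$ has the extension property in $V[G]$. If $\delta$ is marked, it receives a non-reflecting stationary subset. This survives by (1), so $\delta$ is not even measurable. If $\delta$ is unmarked, it lacks the property after the first step at $\delta$, and by (1) the remaining forcing does not change $\wp(\wp(\delta))$.

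Suppose $k:V[G]\to M'$ witnesses that $\kappa\in A_0$ is $2^\kappa$-supercompact. Since $\kappa$ is compact, it has the extension property in $V[G]$, and hence in $M'$. Moreover, $\kappa$ belongs to $k(B)$ and is closed under $k(\theta)$. By elementarity, some $\delta\in B\cap\kappa$ is closed under $\theta$ and has the extension property in $V[G]$. Such a $\delta$ is inaccessible in $V$, so it is active. This is a contradiction. □ Lemma 3

**Lemma 4.** *$\Omega$ is inaccessible in $V[G]$, and every compact cardinal of $V[G]_\Omega$ is a member or a limit point of $A$.*

**Proof of Lemma 4.** For $\kappa\in A\cap\Omega$, the small forcing $P_\kappa$ preserves the regularity of $\Omega$, so (2) gives $\operatorname{cf}(\Omega)\ge\kappa$ in $V[G]$. Thus $\Omega$ remains regular. By Lemma 2 it is a limit of inaccessible cardinals, so it is inaccessible.

Suppose $\sigma$ is compact in $V[G]_\Omega$ and is neither a member nor a limit point of $A$. Choose an active $\delta$ strictly between $\sigma$ and the next member of $A$. Then $\zeta(\delta)=\zeta(\sigma)<\sigma$. Stage $\delta$ adds to a regular $\rho>\sigma$ a non-reflecting stationary set of ordinals of cofinality $\zeta(\delta)^+$. By (1), the set retains these properties in $V[G]_\Omega$. Since $\sigma$ is a limit cardinal, $\zeta(\delta)^+<\sigma<\rho$. This contradicts Fact 3. □ Lemma 4

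Now let $\Omega$ and $f$ be as in Theorem 1, and let $C\subseteq\Omega$ be a club with no inaccessible member. Recursively choose supercompact cardinals $\kappa_\alpha<\Omega$, for $\alpha<\Omega$, so that $C$ meets $(\sup_{\beta<\alpha}\kappa_\beta,\kappa_\alpha)$. Put
$$A=\{\kappa_\alpha:\alpha<\Omega\},\qquad A_0=\{\kappa_\alpha:f(\alpha)=0\}.$$
On each interval $[\sup_{\beta<\alpha}\kappa_\beta,\kappa_\alpha)$, let $\ell$ agree with a Laver function for $\kappa_\alpha$. These data meet our requirements.

The limit points of $A$ below $\Omega$ lie in $C$, so none is inaccessible. By Lemmas 2 and 4, $V[G]_\Omega$ is a model of ZFC whose compact cardinals are exactly the $\kappa_\alpha$. By Lemmas 2 and 3, $\kappa_\alpha$ is supercompact there if and only if $f(\alpha)=1$. □ Theorem 1

## §2 The Proof of Theorem 2

Here we must also handle the limit points of $A$. We use three more classical results:

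- A measurable limit of compact cardinals is compact [Me].
- Forcing of size less than a compact cardinal preserves its compactness [LS].
- For supercompact $\Omega$, there is a single $\ell:\Omega\to V_\Omega$ whose restriction to each supercompact $\kappa\le\Omega$ is a Laver function ([KiM], [A98]; see also [H98]).

Let $X$ be the set of measurable limits of supercompact cardinals below $\Omega$. Let $L$ be the set of limit points of $X$, and let $E$ be the set of measurable members of $L\cap\Omega$. A supercompact limit of supercompact cardinals $\kappa\le\Omega$ belongs to $L$, because the measurable cardinals are stationary in $\kappa$.

Write $\xi^*$ for the least supercompact cardinal above $\xi$, and put $D=\{\xi^*:\xi\in X\}$. Then $D$ is disjoint from $L$, and its set of limit points is $L$. Let $\langle c_\alpha:\alpha<\Omega\rangle$ enumerate $D\cup E$ in increasing order. Each $\eta\in E$ is a regular limit point of $D$, so $c_\eta=\eta$. It follows that $c_\alpha\in D$ whenever $\alpha\notin E$. Set
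$$A=D\cup\{\kappa\in L:\kappa\text{ is supercompact}\},\qquad A_0=\{c_\alpha:\alpha\notin E,\ f(\alpha)=0\}.$$
The set of limit points of $A$ is again $L$.

Take $\ell$ as above, but redefine $\ell(\xi)=\xi^*$ at each non-measurable $\xi\in L$. If $\kappa\in A$ lies above such a $\xi$, then $X$ meets $(\xi,\kappa)$, so $\xi^*<\kappa$. Also, $j(\ell)(\kappa)$ is unaffected when $\mu\ge2^\kappa$ in Fact 1, since $\kappa$ is then measurable in $M$. So $\ell\restriction\kappa$ is still a Laver function for each $\kappa\in A$.

Define $P$ as in §1, with one change: the first step at $\delta$ uses $\dot Q$ only if $\dot Q$ is also forced to leave $\wp(\wp(\delta))$ unchanged. Then (1) and (2) still hold, and (1) gives:

**(3)** If $\delta\notin B$ is active, the tail from $\delta$ leaves $\wp(\wp(\delta))$ unchanged.

In particular, the tail $\dot Q$ in the proof of Lemma 2 is still used at stage $\kappa$ of $j(P)$. (For $\kappa=\Omega$ this tail is trivial.) Nothing else in §1 is affected, so Lemmas 2–4 hold. Fix a $V$-generic $G\subseteq P$.

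**Lemma 5.** *A regular $\eta\in L\cap\Omega$ is measurable in $V$ if and only if it is measurable in $V[G]$.*

**Proof of Lemma 5.** As a regular limit point of $A$, the cardinal $\eta$ is active and is not in $B$. By (3), we may replace $V[G]$ by $V[G_\eta]$.

Suppose $\eta$ is measurable in $V$. Let $j:V\to M$ be the ultrapower by a normal measure such that $\eta$ is not measurable in $M$. Since $\eta\in j(L)$, the value $\sigma=j(\ell)(\eta)$ is a supercompact cardinal of $M$ above $\eta$. At stage $\eta$ of $j(P)$ the first step is trivial, $\eta$ is unmarked, and $j(\theta)(\eta)>\sigma$. By (1), $j(P_\eta)=P_\eta*\dot T$, where $\dot T$ is forced to be $\sigma$-strategically closed. In $M[G_\eta]$ the cardinal $\sigma$ is compact. That model therefore has a $\sigma$-complete ultrafilter $F$ on $T$ containing all of its dense open subsets of $T$.

Any generic for $T$ lifts $j$ to $V[G_\eta]$. For $Y\subseteq\eta$ in $V[G_\eta]$, let $[Y]$ be the set of conditions in $T$ which force $\eta\in j(Y)$. This set belongs to $M[G_\eta]$, since it can be computed from $j(\dot Y)$ for any name $\dot Y$ for $Y$. As $|P_\eta|=\eta$, the model $M[G_\eta]$ is closed under $\eta$-sequences in $V[G_\eta]$. The calculation in Lemma 1 now shows that $\{Y:[Y]\in F\}$ is an $\eta$-complete ultrafilter in $V[G_\eta]$. It is nonprincipal because $[Y]=\emptyset$ for bounded $Y$.

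The converse is a standard chain condition argument. Suppose $p\in P_\eta$ forces that $\dot U$ is a nonprincipal $\eta$-complete ultrafilter on $\eta$, but $\eta$ is not measurable in $V$. Then no extension of $p$ decides "$Y\in\dot U$" for all $Y\subseteq\eta$ in $V$. Also, $\eta$ is Mahlo in $V$, so $P_\eta\times P_\eta$ is $\eta$-c.c.

We choose $Y_i$, $p_i$ and $q_i$ for $i<\eta$ by recursion in $V$. By completeness, there are $\xi<\eta$ and an extension $r$ of $p$ which forces, for all $k<i$, that $Y_k\in\dot U$ if and only if $\xi\in Y_k$. Choose $Y_i$ such that $r$ does not decide "$Y_i\in\dot U$", and let $p_i$ and $q_i$ extend $r$ and decide it oppositely.

For $k<i$, the conditions $p_i$ and $q_i$ agree about $Y_k$, while $p_k$ and $q_k$ disagree. So the pairs $\langle p_i,q_i\rangle$ form an antichain of size $\eta$ in $P_\eta\times P_\eta$, a contradiction. □ Lemma 5

Lemma 5 is clause (b), and Lemma 2 gives clause (c). In $V[G]$, the members of $D$ are compact by Lemma 2, and those of $E$ are compact by Lemma 5 and Menas' theorem. By Lemmas 4 and 5, there are no other compact cardinals below $\Omega$. Hence $c_\alpha$ is the $\alpha$th compact cardinal, and Lemmas 2 and 3 give clause (a). □ Theorem 2

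## §3 The Corollary and Concluding Remarks

**Proof of the Corollary.** Let $P$ be the forcing of Theorem 1, let $\kappa\in A$, and let $\dot R$ be a $P$-name for a $\kappa$-directed closed partial ordering. The only property of $\dot Q$ used in Lemma 2 is that it is forced to be $\kappa$-directed closed. We may therefore replace it by $\dot Q*\dot R$. This shows that $\kappa$ is compact in $V^{P*\dot R}$, and that it is supercompact there if $\kappa\notin A_0$.

Suppose $\kappa\in A_0$. Since $R$ does not change $(V^P)_\kappa$, it remains true that no active $\delta\in B\cap\kappa$ has the extension property. The second paragraph of the proof of Lemma 3 then shows that $\kappa$ is not $2^\kappa$-supercompact in $V^{P*\dot R}$. For $R\in(V^P)_\Omega$, these conclusions also hold in the extension of $(V^P)_\Omega$ by $R$. □ Corollary

Taking $f$ constantly $0$ gives a proper class of compact cardinals, none supercompact, each indestructible in this sense. Earlier indestructibility results for non-supercompact compact cardinals include those of Apter and Gitik [AG] for the least compact cardinal, and those of Sargsyan [S] for directed closed forcings which force GCH at the cardinal in question.

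We note finally that by Lemma 3, Case 1 of Lemma 2 cannot occur when $\kappa\in A_0$ and $\lambda\ge(2^\kappa)^{V[G]}$. So $\kappa$ is in fact marked in $M[G]$. The proof never has to verify this in advance, and that is why it needs no hypothesis on $2^\kappa$.
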